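\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{hypotheses}[equation]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zs}{\mathbb{R}^n_*}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C^2_c(\Rn)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LLb}{\overleftarrow{\mathcal{L}}}
\newcommand{\Bf}{\overrightarrow{b}}
\newcommand{\Bb}{\overleftarrow{b}}
\newcommand{\Kf}{\overrightarrow{K}}
\newcommand{\Kb}{\overleftarrow{K}}
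\newcommand{\Jf}{\overrightarrow{J}}
\newcommand{\Jb}{\overleftarrow{J}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\pb}{\bar{\pp}}
\newcommand{\qb}{\bar{\qq}}
\newcommand{\rb}{\bar{\rr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MP}{MP}

\title[Time reversal by counting jumps]{Time reversal of Markov processes with jumps by counting jumps in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the time reversal formula of Conforti and L\'eonard for Markov processes with jumps whose entropy relative to a reference process is finite. It uses only textbook semimartingale calculus. The original statement is false for some reference processes, as we show by examples. We prove the formula under a necessary and sufficient condition on the reference process, and with absolute continuity in place of finite entropy.
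\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A time reversal formula computes the backward generator of a Markov process from its forward generator and its marginals. For processes with jumps in $\Rn$, Conforti and L\'eonard \cite[Theorem 2.8]{CL} state such a formula for every Markov law $P$ with finite entropy relative to a suitable reference measure $R$. This is the setting of entropic optimal transport, where $P$ has no known regularity. Their proof passes through an integration by parts formula for the carr\'e du champ \cite{CCGL}, an abstract characterization of reversal, and a study of Brenier maps. This article gives a direct proof.

\subsection*{Main results of the article}

Let $\Bf,\Jf$ be the forward drift and jump kernel of $P$, and let $\pp_t$ be its marginals. The formula says that the backward coefficients satisfy
\begin{gather*}
\pp_t(dy)\Jb_{t,y}(dx)=\pp_t(dx)\Jf_{t,x}(dy),\\
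(\Bf+\Bb)(t,x)=\int\fl{y-x}\,(\Jf+\Jb)_{t,x}(dy),
\end{gather*}
where $\fl{\cdot}$ is the truncation of large jumps. The proof has three steps.
\begin{enumerate}
\item The forward and backward compensators count the same jumps. This gives the first identity, called the flux equation.
\item When the forward and backward compensated sums of jumps are added, the jumps cancel. What remains is the second identity.
\item The existence of backward coefficients passes from $R$ to $P$ by Girsanov's theorem.
\end{enumerate}
The only analytic estimate is one change of variables, which is needed for $R$ when its paths have unbounded variation.

The statement of \cite{CL} cannot be proved word for word, because it is false in two respects. (We refer throughout to the revised version of October 2021.)

First, its hypotheses end with a choice among three conditions (d1), (d2), (d3), recalled below. Under (d3) we prove the formula as stated. Under (d1) or (d2) it can fail, even for $P=R$: see Examples 1 and 2. Theorem \ref{main} identifies exactly what is missing. It therefore proves the formula \emph{for every reference measure allowed in \cite{CL} for which it is true}. This includes (d1) for strong Markov processes, and (d2) for strong Markov processes with a dominated kernel.

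Second, the integral in the drift identity is said to be integrable over the whole space, and Example 3 shows that it need not be. We prove that it exists as a principal value, is integrable along almost every path, and is locally integrable under the conditions of Proposition \ref{integrable}.

\subsection*{Literature}

Using Girsanov's theorem in both directions of time is F\"ollmer's idea \cite{Fo}, taken up in \cite{CCGL,CL}. For processes in duality, the flux equation is Getoor's duality of L\'evy systems \cite{Ge}. L\"opker and Palmowski \cite{LP} derive it for stationary piecewise deterministic processes from the law of their jumps, and they use a condition close to our (AC). The forced backward jumps behind Example 1 appear in their work and in \cite{HT}. Step (2) is a jump analogue of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}; see also Jacod and Protter \cite{JP} for L\'evy processes.

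From \cite{CL} we take the idea of changing variables along each small jump, and the description of the law of the future after a jump which appears in the proof of their Theorem 5.7. The latter is our condition (MJ). The recent treatments \cite{JD,RRY} still rest on integration by parts or on \cite{CCGL}. No result of these papers, or of \cite{CL,CCGL}, is used below.

\subsection*{Outline of the article}

Section \ref{s-main} states the results and Section \ref{s-ex} gives the three examples. Section \ref{s-tools} gathers the semimartingale facts we need. Steps (1) and (2) are carried out in Section \ref{s-abs}, the small jumps of $R$ are treated in Section \ref{s-reg}, and step (3) is Section \ref{s-ent}.

\subsection*{Notation}

The canonical process on $\Omega=D([0,T],\Rn)$ is $X$. Its set of jump times is $\mathcal J$, and $X^t:=(X_{s\vee t})_{0\le s\le T}$ is its future at time $t$. The marginals of a measure $Q$ on $\Omega$ are $\qq_t$, and $\qb(dtdx):=dt\,\qq_t(dx)$; similarly for $P$ and $R$. The relative entropy is $H(P|R)=E_P\log(dP/dR)$.

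We write $\Zs=\Rn\setminus\{0\}$ and $B_\rho=\{|x|\le\rho\}$. We fix $\delta>0$ and put $\fl\xi:=\xi\1_{\{|\xi|\le\delta\}}$. For a measure $K$ on $\Zs$, $Kf:=\int f\,dK$ and $\|K\|:=\int(1\wedge|\xi|^2)\,K(d\xi)$. A jump kernel is denoted by $K_{t,x}(d\xi)$ in terms of the jump $\xi$, and by $J_{t,x}(dy)$ in terms of the target $y=x+\xi$.

\section{Main result. Hypotheses}\label{s-main}

\subsection*{Basic definitions}

\subsubsection*{Path measures}
A path measure is a nonzero measure $Q$ on $\Omega$ such that $\qb$ and all the $\qq_t$ are $\sigma$-finite. It is Markov if, for each $t$, past and future are conditionally independent given $X_t$. Martingales and convergence in probability refer to a probability $f(X_0)Q$ with $f>0$, and to the usual augmentation of the canonical filtration. The choice of $f$ is irrelevant.

\subsubsection*{Martingale problem}
Put
\[
\LL^{b,K}u(x):=b\cdot\nabla u(x)+\int[u(x+\xi)-u(x)-\nabla u(x)\cdot\fl\xi]\,K(d\xi).
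\]
For a field $b$ and a kernel $K$ depending on $(t,x)$, we write $Q\in\MP(b,K)$ if $\int_0^T(|b|+\|K\|)(t,X_t)\,dt<\infty$ a.e., and $u(X_t)-\int_0^t\LL^{b,K}_su(X_s)\,ds$ is a local martingale for every $u\in\Cc$.

\subsubsection*{Reversing time}
Let $Q\in\MP(\Bf,\Kf)$ be Markov. Its reversal $Q^*$ is the law of $X^*_s:=X_{(T-s)^-}$, with $X_{0^-}:=X_0$. Since there is no fixed jump time, $X^*_s=X_{T-s}$ a.e.\ for each $s$, and $Q^*$ is Markov.

We write $u\in\dom\LLb^Q$ if $u(X^*)$ is, in the filtration of $X^*$, the sum of a local martingale and an adapted absolutely continuous process. The derivative of the latter at time $T-t$ is $\LLb^Q_tu$. We call $Q$ \emph{two-sided} if $Q^*\in\MP(\Bb_{T-\cdot},\Kb_{T-\cdot})$ for some $\Bb$ and $\Kb$. In that case $\Cc\subset\dom\LLb^Q$ and $\LLb^Q=\LL^{\Bb,\Kb}$.

\subsubsection*{Two conditions on the jumps}
The flux of $Q$ is
\[
\pi(dtdxdy):=dt\,\pi_t(dxdy),\qquad \pi_t(dxdy):=\qq_t(dx)\Jf_{t,x}(dy).
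\]
The first condition says that jumps do not land in negligible sets.
\begin{itemize}
\item[(AC)] If $\qb(N)=0$, then $\pi\{(t,x,y):(t,y)\in N\}=0$.
\end{itemize}
The second is a Markov property at the jump times.
\begin{itemize}
\item[(MJ)] There is a probability kernel $Q^{t,y}$ on $\Omega$, which is a version of $Q(X^t\in\cdot\mid X_t=y)$ for a.e.\ $t$, such that for all measurable $\Phi\ge0$,
\begin{equation}\label{MJ}
E_Q\sum_{t\in\mathcal J}\Phi(t,X_{t^-},X^t)=E_Q\sum_{t\in\mathcal J}\int\Phi(t,X_{t^-},\omega)\,Q^{t,X_t}(d\omega).
\end{equation}
\end{itemize}
A strong Markov process satisfies (MJ): enumerate $\mathcal J$ by stopping times with disjoint graphs, and condition at each of them.

\subsubsection*{Principal value}
A \emph{cutoff} is a family of even measurable functions $\chi_\eps:\Rn\to[0,1]$, each vanishing near $0$, which tends to $1$ on $\Zs$ as $\eps\to0$. An example is $\1_{\{|\xi|>\eps\}}$. Given two kernels $\Kf,\Kb$, put
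\begin{equation}\label{ceps}
c_\eps(t,x):=\int\fl\xi\,\chi_\eps(\xi)\,(\Kf+\Kb)_{t,x}(d\xi).
\end{equation}
We write $c=\mathrm{p.v.}\int\fl\xi\,(\Kf+\Kb)(d\xi)$ if $\int_0^T|c(t,X_t)|\,dt<\infty$ a.e.\ and, for every cutoff,
\[
\int_t^Tc_\eps(s,X_s)\,ds\longrightarrow\int_t^Tc(s,X_s)\,ds
\]
in probability, uniformly in $t$. This determines $c$ up to a $\qb$-null set. It is the ordinary integral when that converges absolutely along the paths. Some such convention is needed, since the ordinary integral is undefined already for the Cauchy process.

\subsection*{Hypotheses}

Let $R\in\MP(\Bf^R,\Kf^R)$ be a Markov path measure, with flux $\pi$. We keep the labels of \cite[Hypotheses 2.6]{CL}.

\begin{hypotheses}\label{hyp}\
\begin{itemize}
\item[(a)] $\Bf^R$ and $\|\Kf^R\|$ are bounded on each $[0,T]\times B_\rho$, and these sets have finite $\rb$-measure.
\item[(c)] One of the following holds.
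\begin{itemize}
\item[(c1)] $\int(1\wedge|\xi|)\,\Kf^R(d\xi)$ is bounded on each $[0,T]\times B_\rho$.
\item[(c2)] The small jumps and the marginals have the regularity listed at the end of this section.
\end{itemize}
\item[(d)] One of the following holds.
\begin{itemize}
\item[(d1)] The measure $\pi_t(dydx)$ has a density with respect to $\pi_t(dxdy)$, bounded for $t\in[0,T]$, $x\in B_\rho$, $y\in\Rn$.
\item[(d2)] For $\xi\in\bigcup_x\supp\Kf^R_{t,x}$, the translate of $\rr_t$ by $\xi$ has a density with respect to $\rr_t$. Its value at $x$ is bounded for $t\in[0,T]$, $x\in B_\rho$, $\xi\in\supp\Kf^R_{t,x}$.
\item[(d3)] Every $u\in\Cc$ is in $\dom\LLb^R$, and $\LLb^Ru$ is bounded.
\end{itemize}
\end{itemize}
\end{hypotheses}

Three more assumptions are made in \cite{CL}: a condition (b) on large jumps, weak continuity of the kernel, and uniqueness of $R$ among the solutions $R'\ll R$ of its martingale problem with initial law $\rr_0$. We use none of them.

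\subsection*{Time reversal formula}

Let $P$ be a Markov probability measure. We say that \emph{the time reversal formula holds for $P$} if $P$ is two-sided and its coefficients have the following three properties. For some measurable $j(t,x,\xi)\ge0$,
\begin{equation}\label{forward}
\Kf^P=j\,\Kf^R,\qquad \Bf^P=\Bf^R+\int\fl\xi\,(j-1)\,\Kf^R(d\xi),\qquad\pb\text{-a.e.}
\end{equation}
For a.e.\ $t$, the kernel $\Jb^P_t$ is the unique solution of
\begin{equation}\label{flux}
\pp_t(dy)\Jb^P_{t,y}(dx)=\pp_t(dx)\Jf^P_{t,x}(dy).
\end{equation}
Finally,
\begin{equation}\label{drift}
\Bf^P+\Bb^P=\mathrm{p.v.}\int\fl\xi\,(\Kf^P+\Kb^P)(d\xi),\qquad\pb\text{-a.e.}
\end{equation}

\begin{theorem}\label{main}
Let $R\in\MP(\Bf^R,\Kf^R)$ be a Markov path measure. The following statements are equivalent.
\begin{enumerate}[(1)]
\item The time reversal formula holds for every Markov probability $P\ll R$.
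\item It holds for every Markov probability $P$ with $H(P|R)<\infty$.
\item $\Cc\subset\dom\LLb^R$.
\end{enumerate}
They imply the next statement, and are equivalent to it under {\rm(a)} and {\rm(c)}.
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item $R$ satisfies {\rm(AC)} and {\rm(MJ)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Then $R$ is two-sided by Lemma \ref{generator}. By Lemma \ref{girsanov}, every Markov $P\ll R$ is two-sided and satisfies \eqref{forward}. Propositions \ref{jumps} and \ref{drifts}, applied to $P$, give \eqref{flux} and \eqref{drift}. This proves (1), and (1) clearly implies (2).

Assume (2). Choose an $\rr_0$-integrable function $f$ with $0<f\le1$, and let $P$ be the probability proportional to $f(X_0)^2R$. It is Markov and has finite entropy, so it is two-sided. As $R\ll P$, Lemma \ref{girsanov} shows that $R$ is two-sided. This gives (3), and also (4) by Proposition \ref{jumps}.

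Finally, (4) provides a backward jump kernel by Proposition \ref{jumps}. Under (a) and (c), Proposition \ref{regular} then gives (3).
\end{proof}

\begin{corollary}\label{cor}
The time reversal formula holds for every Markov probability $P\ll R$ in each of the following cases.
\begin{enumerate}[(i)]
\item $R$ satisfies {\rm(d3)}.
\item $R$ is strong Markov and satisfies {\rm(a)}, {\rm(c)}, {\rm(d1)}.
\item $R$ is strong Markov and satisfies {\rm(a)}, {\rm(c)}, {\rm(d2)}, and $\Kf^R_{t,x}\ll\mu_t$ for $\sigma$-finite measures $\mu_t$ which do not depend on $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is contained in (3). In the other cases (MJ) holds, and for (AC) it suffices to show that $\rr_t(N)=0$ implies $\pi_t(\Rn\times N)=0$. Under (d1), this follows from $\pi_t(N\times\Rn)=0$. In case (iii), write $\Kf^R_{t,x}=k(x,\cdot)\mu_t$ with $k(x,\xi)=0$ for $\xi\notin\supp\Kf^R_{t,x}$. Then
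\[
\pi_t(\Rn\times N)=\int\mu_t(d\xi)\int\1_N(x+\xi)\,k(x,\xi)\,\rr_t(dx),
\]
and the inner integral vanishes for every $\xi$ by (d2).
\end{proof}

Finite entropy matters only for integrability with respect to $\pb$. The next result is proved in Section \ref{s-ent}.

\begin{proposition}\label{integrable}
Let $R$ be two-sided, and let $P$ be a Markov probability such that $H(P|R)$, $H(\pp_0|\rr_0)$ and $H(\pp_T|\rr_T)$ are finite. Then both sides of \eqref{drift} are $\pb$-integrable on every Borel set where
\[
|\Bf^R+\Bb^R|+\|\Kf^R\|+\|\Kb^R\|
\]
is bounded. Under {\rm(a)} and {\rm(d3)}, this applies to each $[0,T]\times B_\rho$.
\end{proposition}

The two marginal entropies are automatically finite when $R$ is a bounded measure and $H(P|R)<\infty$.

\begin{remarks}\
\begin{enumerate}[(i)]
\item \emph{Subintervals.} The statement of \cite{CL} concerns an interval $[t_o,T]$. It is obtained by applying the above to the restrictions of $P$ and $R$. The coefficients are a.e.\ unique, so they do not depend on $t_o$. If the assumptions hold for every $t_o>0$, the formula therefore holds for a.e.\ $t\in(0,T]$.
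\item \emph{Bounded variation.} Under (c1), \cite{CL} takes $\delta=0$. Here $\sum|\Delta X_t|<\infty$ a.e., so by (T2) below all four kernels integrate $|\fl\xi|$ along the paths. Passing to $\delta=0$ subtracts $\int\fl\xi\,K(d\xi)$ from each drift. Then \eqref{forward} and \eqref{drift} become $\Bb^P=-\Bf^P=-\Bf^R$, and no question of integrability remains.
\item \emph{Local integrability.} Under (c2) without (d3), we obtain $\pb$-integrability only on the sets described in Proposition \ref{integrable}. Integrability along almost every path always holds.
\end{enumerate}
\end{remarks}

\subsection*{Hypotheses. List of properties}

Hypothesis (c2) consists of the following items.

\smallskip\noindent\textsf{Marginals.} We have $\rr_t(dx)=q_t(x)\,dx$ with $q>0$, and $q$, $\nabla_xq$ are jointly continuous.

\smallskip\noindent\textsf{Small jumps.} There are a $\sigma$-finite measure space $(\mathcal A,\Lambda)$, a jointly measurable map $\phi_{t,\alpha}(x)=\nabla\psi_{t,\alpha}(x)\in\Zs$ with $\psi_{t,\alpha}\in C^2(\Rn)$, and a measurable function $k_t(x,\xi)>0$ which is $C^1$ in $(x,\xi)$ for $0<|\xi|\le1$. Uniformly in $(t,\alpha)$,
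\begin{equation}\label{phi}
\Id+\nabla\phi\ge\lambda\Id,\qquad|\phi|\le m,\qquad|\nabla\phi|\le L_\rho|\phi|\ \text{ on }B_\rho,
\end{equation}
for some constants $0<\lambda\le1$ and $m,L_\rho<\infty$. For each $\rho$ there is $r_\rho\in(0,1]$ such that, for $x\in B_\rho$ and $f\ge0$ supported in $B_{r_\rho}$,
\begin{equation}\label{repr}
\Kf^R_{t,x}f=\int f(\phi_{t,\alpha}(x))\,k_t(x,\phi_{t,\alpha}(x))\,\Lambda(d\alpha).
\end{equation}
Moreover,
\begin{equation}\label{G}
\sup_{t\in[0,T],\,x\in B_\rho}\int G^\rho_{t,\alpha}(x)\,\Lambda(d\alpha)<\infty,
\end{equation}
where $G^\rho_{t,\alpha}(x)$ is the value at $\xi=\phi_{t,\alpha}(x)$ of
\[
\1_{\{|\xi|\le r_\rho\}}\big(k_t|\xi|^2+|\nabla_xk_t|\,|\xi|^2+|\nabla_\xi k_t|\,|\xi|^3\big)(x,\xi).
\]
In \cite{CL} the radius is written $\delta_o(|x|)$, and the proof there uses a single radius on each ball. We have made this explicit.

\section{Examples}\label{s-ex}

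Each of the following probability measures $R$ satisfies all the hypotheses of \cite[Theorem 2.8]{CL}, including the three that we do not use. We take $P=R$, and we let $\gamma$ be the standard Gaussian density on $\mathbb R$.

\subsection*{Example 1. Hypothesis (d2) does not imply (AC)}

On $\mathbb R$, let $X_0$ have density $\gamma$. The process moves at speed $1$ and is reset to $0$ at rate $1$. Thus $\Bf=1$ (with $\delta=0$) and $\Jf_x=\delta_0$ for $x\ne0$. The martingale problem is well posed, and (a), (b), (c1) hold. The marginal density
\[
e^{-t}\gamma(x-t)+e^{-x}\1_{(0,t)}(x)
\]
is at most $2$ and is locally bounded below, so (d2) holds. But the whole flux lands at $0$, which is $\rr_t$-negligible. Hence \eqref{flux} has no solution.

This also contradicts \cite[Theorem 6.2]{CL}, which is used there to reduce (d1) and (d2) to (d3).

\subsection*{Example 2. Hypothesis (d1) does not imply (MJ)}

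Let $W$ start uniformly on $\{-1,1\}$ and change sign at rate $1$. Let $\tau$ be its first jump time, and put $U_t:=((t-\tau)_+)^2$. The law $R$ of $X=(U,W)$ solves the martingale problem with $\delta=0$ and
\[
\Bf(u,w)=(2\sqrt{u_+},0),\qquad\Jf_{(u,w)}=\1_{\{w\ne0\}}\,\delta_{(u,-w)}.
\]
It is Markov: at a fixed time $t$, the event $\{U_t=0\}$ is a.s.\ the event that $W$ has not yet jumped. Hypotheses (a), (b), (c1) hold. Under a solution $R'\ll R$ with the same initial law, $W$ is the same chain and $U$ is the same function of $W$, so $R'=R$. Each $\rr_t$ is invariant under $w\mapsto-w$. Hence $\pi_t$ is symmetric, (d1) holds, and the solution of \eqref{flux} is $\Jb=\Jf$.

If the formula were true, the reversed process would jump at rate $1$ whatever its starting point. But on the event $\{U_T=0\}$, which has probability $e^{-T}$, it a.s.\ does not jump at all.

\subsection*{Example 3. The drift term need not be globally integrable}

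Take $\delta=1$ and $X=(L,Z)$, with independent components and initial density $\gamma\otimes\gamma$. Let $L$ be the symmetric pure jump L\'evy process with L\'evy measure $\xi^{-2}\1_{\{|\xi|\le1/4\}}\,d\xi$. Let $Z$ jump by $\pm\frac12$ at the rates
\[
(2\pm\cos2\pi z)/\gamma(z).
\]
The process $Z$ is $\gamma$-reversible. It does not explode, because its jump chain is a walk with conductances in $[1,3]$, which is recurrent.

The martingale problem is well posed, and (a), (b), (d1) hold. So does (c2), with $\phi_{t,\alpha}\equiv\alpha$, $k=1$ and $r_\rho=1/4$. By Corollary \ref{cor}(ii), the formula holds. The second component of \eqref{drift} equals $2\cos(2\pi z)/\gamma(z)$, which is not $\pb$-integrable.

\section{Semimartingale tools}\label{s-tools}

We use the following standard facts. Characteristics are relative to the truncation $\fl\cdot$.

\begin{itemize}
\item[(T1)] \emph{Characteristics} \cite[II.2.9, II.2.42, I.3.13]{JS}. If $X$ is a semimartingale with no continuous martingale part, its characteristics can be written $(\int\beta\,dV,0,dV\kappa)$, with $\beta,\kappa,V$ predictable and $V$ increasing. For $u\in\Cc$, the process $u(X)-\int\LL^{\beta,\kappa}u(X_-)\,dV$ is a local martingale. If the characteristics are absolutely continuous in time, one can take $V_t=t$. Finally, $Q\in\MP(b,K)$ if and only if $X$ is a semimartingale with $V_t=t$ and $(\beta_t,\kappa_t)=(b,K)(t,X_{t^-})$.

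\item[(T2)] \emph{Compensated sums} \cite[II.1, II.2.34]{JS}. Suppose that the jump measure of $X$ has compensator $dt\,K_{t,X_t}$. For $p=1,2$, the sum $\sum 1\wedge|\Delta X_t|^p$ is a.s.\ finite if and only if $\int_0^TK_{t,X_t}(1\wedge|\xi|^p)\,dt$ is. Suppose this holds for $p=2$. For any cutoff, with $h_\eps:=\fl\cdot\,\chi_\eps$,
\[
M^\eps_t:=\sum_{s\le t}h_\eps(\Delta X_s)-\int_0^tK_{s,X_s}h_\eps\,ds
\]
converges in probability, uniformly in $t$, to a purely discontinuous local martingale $M$ which does not depend on the cutoff. Put
\[
Y_t:=X_t-X_0-\sum_{s\le t}(\Delta X_s-\fl{\Delta X_s}).
\]
For a continuous adapted process $\mathsf B$ of finite variation, $X$ is a semimartingale with characteristics $(\mathsf B,0,dt\,K)$ if and only if $Y=\mathsf B+M$.

\item[(T3)] \emph{Girsanov's theorem} \cite[III.3.24]{JS}. Let $P\ll R$, and let $X$ have $R$-characteristics $(\mathsf B,0,\nu)$. Then $X$ is a $P$-semimartingale with characteristics $(\mathsf B+\int\fl\xi(\mathsf j-1)\,d\nu,\,0,\,\mathsf j\nu)$ for some predictable function $\mathsf j\ge0$. The integral converges absolutely, $P$-a.s.

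\item[(T4)] \emph{Stability} \cite[Ch.\,II, Theorems 4 and 6]{Pr}. A semimartingale remains one in any smaller filtration to which it is adapted. An adapted c\`adl\`ag process is a semimartingale if it agrees with a semimartingale strictly before each of a sequence of stopping times increasing to infinity.
\end{itemize}

The next two lemmas are routine; compare \cite{CJPS}. We include proofs because our measures are Markov only at deterministic times.

\begin{lemma}\label{markov}
Let $Q$ be Markov, and let $X$ be a $Q$-semimartingale with characteristics $(\int\beta\,dt,0,dt\,\kappa)$. Then $(\beta_t,\kappa_t)$ is $dt\,dQ$-a.e.\ a measurable function $(b,K)$ of $(t,X_t)$. Hence $Q\in\MP(b,K)$.
\end{lemma}

\begin{proof}
We may take $Q$ to be a probability. Fix $s$. By (T4), $X$ is a semimartingale on $[s,T]$ in the filtration $\sigma(X_{[s,t]})$, $t\ge s$. By the Markov property, martingales of this filtration are martingales of the full one. So the characteristics on $[s,T]$ are the same in both filtrations, and they are $\sigma(X_{[s,T]})$-measurable.

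Differentiating from the right, we see that $(\beta_s,\kappa_s)$ is $\sigma(X_{[s,T]})$-measurable for a.e.\ $s$. Being predictable, it is also $\sigma(X_{[0,s]})$-measurable. By the Markov property, it is then a.s.\ a function of $X_s$. Its values lie in a standard Borel space, so conditioning on $(s,X_s)$ under $ds\,dQ$ gives a jointly measurable version.
\end{proof}

\begin{lemma}\label{generator}
Let $Q\in\MP(\Bf,\Kf)$ be Markov, with $\Cc\subset\dom\LLb^Q$. Then $Q$ is two-sided. If every $\LLb^Qu$ is bounded, then $\Bb$ and $\|\Kb\|$ are $\qb$-essentially bounded on each $[0,T]\times B_\rho$.
\end{lemma}

\begin{proof}
Every $u(X^*)$ is a semimartingale. Taking for $u$ the coordinates on large balls, we see by (T4) that $X^*$ is one too. The quadratic variations of $X$ and $X^*$ on $[0,T]$ are limits of the same sums of squared increments, and their jump parts agree. Hence $X^*$, like $X$, has no continuous martingale part.

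Write its characteristics as in (T1). Uniqueness of the canonical decomposition shows that $\int\LL^{\beta,\kappa}u(X^*_-)\,dV$ is absolutely continuous. Let $u$ range over bump functions on the rational balls. Then, a.e.\ for the singular part of $dV$, we have $\LL^{\beta,\kappa}u(x)=0$ at $x=X^*_{s^-}$ for all these $u$. The bumps which vanish near $x$ force $\kappa=0$, and the others then force $\beta=0$. So the characteristics are absolutely continuous, and Lemma \ref{markov} applies to $Q^*$.

For the last claim, take $\eta\in\Cc$ with $\1_{B_{\rho+1}}\le\eta\le1$ and $\eta\ge0$, and take $u_i\in\Cc$ equal to $x_i$ on $\supp\eta$. For $x\in B_\rho$,
\[
1\wedge|\xi|^2\le1-\eta(x+\xi)+\sum_i[u_i(x+\xi)-u_i(x)]^2.
\]
Hence $\|\Kb\|\le-\LLb^Q\eta+\sum_i[\LLb^Q(u_i^2)-2u_i\LLb^Qu_i]$ on $B_\rho$. Also $|\Bb_i-\LLb^Qu_i|\le C\|\Kb\|$ there.
\end{proof}

\section{Abstract characterization}\label{s-abs}

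In this section $Q\in\MP(\Bf,\Kf)$ is any Markov path measure.

\subsection*{The jumps}

We call $\Kb$ a \emph{backward jump kernel} of $Q$ if the jump measure of $X^*$ has compensator $ds\,\Kb_{T-s,X^*_{s^-}}$. A two-sided measure has one, by (T1). Processes which are predictable for $X^*$, read at time $T-t$, are the measurable functions of $(t,X^t)$. So the definition means that, for all measurable $\Phi\ge0$,
\begin{equation}\label{back}
E_Q\sum_{t\in\mathcal J}\Phi(t,X_{t^-},X^t)=E_Q\int_0^Tdt\int\Phi(t,x,X^t)\,\Jb_{t,X_t}(dx).
\end{equation}

\begin{proposition}\label{jumps}
The measure $Q$ has a backward jump kernel if and only if it satisfies {\rm(AC)} and {\rm(MJ)}. For a.e.\ $t$, this kernel is the unique solution of $\qq_t(dy)\Jb_{t,y}(dx)=\pi_t(dxdy)$.
\end{proposition}

\begin{proof}
The measure $\pi$ is $\sigma$-finite, because $\qb$ is and $\|\Kf\|<\infty$ a.e. Multiply it by a positive integrable function and disintegrate with respect to $(t,y)$. This shows that (AC) holds if and only if
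\begin{equation}\label{FE}
dt\,\qq_t(dy)\Jb_{t,y}(dx)=\pi(dtdxdy)
\end{equation}
has a solution $\Jb$. By uniqueness of disintegration, \eqref{FE} is equivalent to the same equation at a.e.\ fixed $t$, and its solution is unique.

Let $Q^{t,y}$ be any measurable version of $Q(X^t\in\cdot\mid X_t=y)$, and put $\bar\Phi(t,x,y):=\int\Phi(t,x,\omega)\,Q^{t,y}(d\omega)$. Forward compensation gives
\begin{equation}\label{count}
E_Q\sum_{t\in\mathcal J}g(t,X_{t^-},X_t)=\int g\,d\pi,\qquad g\ge0.
\end{equation}
Thus the right-hand sides of \eqref{MJ} and \eqref{back} are, respectively,
\[
\int\bar\Phi\,d\pi\qquad\text{and}\qquad\int\bar\Phi(t,x,y)\,dt\,\qq_t(dy)\Jb_{t,y}(dx).
\]
Their left-hand sides are the same. Under \eqref{FE}, the identities \eqref{MJ} and \eqref{back} are therefore equivalent. It remains to note that \eqref{back} implies \eqref{FE}: take $\Phi(t,x,\omega)=g(t,x,\omega_t)$ and use \eqref{count}.
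\end{proof}

\subsection*{The drift}

\begin{proposition}\label{drifts}
Suppose that $Q$ has a backward jump kernel $\Kb$, and define $c_\eps$ by \eqref{ceps}. Then
\[
A_t:=\lim_{\eps\to0}\int_t^Tc_\eps(s,X_s)\,ds
\]
exists in probability, uniformly in $t$, and does not depend on the cutoff. The measure $Q$ is two-sided if and only if $A$ is a.e.\ absolutely continuous. In that case $A_t=\int_t^T(\Bf+\Bb)(s,X_s)\,ds$.
\end{proposition}

\begin{proof}
The sum $\sum1\wedge|\Delta X_t|^2$ is finite and is unchanged by reversal. So (T2) applies both to $X$ and to $X^*$; we mark with a star the processes built on $X^*$. Reversal changes the sign of each jump, and $h_\eps$ and $\fl\cdot$ are odd. The jumps therefore cancel in the following sums:
\[
Y^*_{T-t}+(Y_T-Y_{t^-})=0,\qquad
M^{*,\eps}_{T-t}+(M^\eps_T-M^\eps_{t^-})=-\int_t^Tc_\eps(s,X_s)\,ds.
\]
The second identity shows that $A$ exists and does not depend on the cutoff. Since $Y=\int\Bf\,ds+M$, the two identities together give
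\[
Y^*_{T-t}=M^*_{T-t}+A_t-\int_t^T\Bf(s,X_s)\,ds.
\]
The process $A_{T-\cdot}$ is adapted to the filtration of $X^*$. If it is absolutely continuous, (T2) and Lemma \ref{markov} show that $Q$ is two-sided. Conversely, if $Q$ is two-sided, then (T2) gives $Y^*_{T-t}=M^*_{T-t}+\int_t^T\Bb(s,X_s)\,ds$, and we compare the two expressions.
\end{proof}

\section{Regular jump kernel}\label{s-reg}

\begin{proposition}\label{regular}
If $R$ satisfies {\rm(a)} and {\rm(c)} and has a backward jump kernel, then it is two-sided.
\end{proposition}

\begin{proof}
By Proposition \ref{drifts}, we must show that $A$ is absolutely continuous.

\subsubsection*{Bounded variation case}
Under (c1), (T2) gives $\sum|\Delta X_t|<\infty$ a.e. Applying (T2) to $X^*$, we find that $\Kb$, like $\Kf$, integrates $|\fl\xi|$ along the paths. The claim follows by dominated convergence.

\subsubsection*{Unbounded variation case}
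Assume (c2). Fix $\rho$, and put $\rho':=\rho+m+1$ and $r:=r_{\rho'}\wedge\delta$. Choose an even $C^1$ function $\theta:\Rn\to[0,1]$, equal to $1$ near $0$ and supported in $\{|\xi|<r\}$. We use the cutoff $\chi_\eps(\xi):=1-\theta(\xi/\eps)$, $\eps\le1$.

It is enough to prove that $c_\eps-c_1$ converges in $L^1(\rb)$ on $[0,T]\times B_\rho$. Indeed, $c_1$ is integrable along the paths, so $A$ is then absolutely continuous on $\{\sup_t|X_t|\le\rho\}$, and $\rho$ is arbitrary.

We have $c_\eps-c_1=(\Kf+\Kb)w_\eps$, where $w_\eps(\xi):=\xi\,[\theta(\xi)-\theta(\xi/\eps)]$. This function is odd, vanishes near $0$ and outside $B_r$, and satisfies $|w_\eps|\le|\xi|$ and $|\nabla w_\eps|\le C$. Here and below, $C$ does not depend on $(\eps,t,\alpha)$. Dropping these indices, put $G:=G^{\rho'}_{t,\alpha}$ and
\[
F(x):=w_\eps(\phi(x))\,k(x,\phi(x))\,q(x),\qquad S_s(x):=x+s\phi(x),\quad0\le s\le1.
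\]
By \eqref{phi}, $\nabla S_s\ge\lambda\Id$, so each $S_s$ is a $C^1$ diffeomorphism of $\Rn$. Let $D:=\det\nabla S_1$. Using \eqref{repr}, the flux equation \eqref{FE} and the change of variables $y=S_1(x)$, we get for a.e.\ $(t,y)\in[0,T]\times B_\rho$
\begin{equation}\label{diff}
q(y)\,(c_\eps-c_1)(t,y)=\int\Big[F(y)-\frac{F(x)}{D(x)}\Big]\Lambda(d\alpha),\qquad x:=S_1^{-1}(y).
\end{equation}

The segment from $x$ to $y$ lies in $B_{\rho'}$. On this ball, \eqref{phi} says that $|\nabla\phi|\le C|\phi|\le C$, and that $\log|\phi|$ is Lipschitz. Hence
\[
|\phi(x)|\le C|\phi(S_sx)|,\qquad|1-1/D(x)|\le C|\phi(x)|,\qquad\lambda^n\le\det\nabla S_s(x)\le C.
\]
The chain rule also gives $|\phi|\,(|F|+|\nabla F|)\le CG$ on $B_{\rho'}$. Therefore
\begin{align*}
\Big|F(y)-\frac{F(x)}{D(x)}\Big|&\le|\phi(x)|\int_0^1|\nabla F(S_sx)|\,ds+C|\phi(x)|\,|F(x)|\\
&\le C\int_0^1G(S_sx)\,ds+CG(x).
\end{align*}
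The last bound does not depend on $\eps$. By the bounds on the Jacobians, its integral over $y\in B_\rho$ is at most $C\int_{B_{\rho'}}G$. This is integrable in $(t,\alpha)$ by \eqref{G}.

Finally, since $\phi\ne0$, the bracket in \eqref{diff} is eventually constant as $\eps\to0$, for each $(t,\alpha,y)$. By dominated convergence, $q\,(c_\eps-c_1)$ converges in $L^1([0,T]\times B_\rho)$, as required.
\end{proof}

\section{Entropic improvement}\label{s-ent}

\subsection*{Girsanov's theorem in both directions}

\begin{lemma}\label{girsanov}
Let $P\ll R$ be Markov path measures, with $R$ two-sided. Then $P$ is two-sided and satisfies \eqref{forward}. Its backward coefficients satisfy the same relations, with reversed arrows and some density $j^*$.
\end{lemma}

\begin{proof}
By (T3) and Lemma \ref{markov}, $P\in\MP(\Bf^P,\Kf^P)$ for some coefficients, and $\Kf^P_{t,x}\ll\Kf^R_{t,x}$ for $\pb$-a.e.\ $(t,x)$. Let $j$ be a jointly measurable density. Then (T3) gives \eqref{forward}. The same argument applies to $P^*\ll R^*$.
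\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection*{Proof of Proposition \ref{integrable}}

The argument is the usual exponential bound, as in \cite{Le}. Let $E$ be a set as in the statement. By Lemma \ref{girsanov} and symmetry between the two directions of time, it suffices to show that
\begin{equation}\label{goal}
\int_E\Kf^R\big(|\fl\xi|\,|j-1|\big)\,d\pb<\infty.
\end{equation}
The measure $R':=\frac{d\pp_0}{d\rr_0}(X_0)\,R$ is a probability, and $H(P|R')=H(P|R)-H(\pp_0|\rr_0)$ is finite. Put
\begin{align*}
g(t,x,\xi)&:=\1_E(t,x)\,\1_{\{|\xi|>\eps\}}\,|\fl\xi|\,\mathrm{sign}(j-1),\\
U&:=\sum_{t\in\mathcal J}g(t,X_{t^-},\Delta X_t)-\int_0^T\Kf^R(e^g-1)(t,X_t)\,dt.
\end{align*}
Under $R'$, the variable $e^U$ is the terminal value of a positive local martingale starting at $1$. So $E_{R'}e^U\le1$. The negative part of $U$ is $P$-integrable, because $\Kf^R|g|$ is bounded and $j<1$ wherever $g<0$. The entropy inequality $E_PU\le H(P|R')+\log E_{R'}e^U$ now gives
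\[
\int\Kf^R\big(g(j-1)\big)\,d\pb\le H(P|R')+\int\Kf^R(e^g-1-g)\,d\pb.
\]
The last integral is at most $C_\delta T\sup_E\|\Kf^R\|$, for a constant $C_\delta$ depending only on $\delta$. Letting $\eps\to0$ proves \eqref{goal}. The assertion about (a) and (d3) follows from Lemma \ref{generator}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{CCGL} P.~Cattiaux, G.~Conforti, I.~Gentil and C.~L\'eonard. Time reversal of diffusion processes under a finite entropy condition. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023), 1844--1881.

\bibitem{CJPS} E.~\c{C}inlar, J.~Jacod, P.~Protter and M.~J.~Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 161--219.

\bibitem{CL} G.~Conforti and C.~L\'eonard. Time reversal of Markov processes with jumps under a finite entropy condition. Revised version, October 2021. Published in \emph{Stochastic Process. Appl.} 144 (2022), 85--124.

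\bibitem{Fo} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes -- Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986, 119--129.

\bibitem{Ge} R.~K.~Getoor. Duality of L\'evy systems. \emph{Z. Wahrsch. Verw. Gebiete} 19 (1971), 257--270.

\bibitem{HT} M.~Hutzenthaler and J.~E.~Taylor. Time reversal of some stationary jump-diffusion processes from population genetics. arXiv:1011.3379.

\bibitem{JP} J.~Jacod and P.~Protter. Time reversal on L\'evy processes. \emph{Ann. Probab.} 16 (1988), 620--641.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{JD} P.~Jutras-Dub\'e, P.~Pynadath, J.~Lu, Y.~Gao and R.~Zhang. Sticky jump diffusions: a unifying view of masked, continuous, and hybrid diffusion. arXiv:2607.10951.

\bibitem{Le} C.~L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012, 429--465.

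\bibitem{LP} A.~L\"opker and Z.~Palmowski. On time reversal of piecewise deterministic Markov processes. \emph{Electron. J. Probab.} 18 (2013), no.~13, 1--29.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Pr} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Second edition, Springer, 2004.

\bibitem{RRY} Y.~Ren, G.~M.~Rotskoff and L.~Ying. A unified approach to analysis and design of denoising Markov models. \emph{J. Mach. Learn. Res.} 27 (2026). arXiv:2504.01938.

\end{thebibliography}

\end{document}
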